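# A short proof of the Peccati–Tudor theorem for Rademacher chaoses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zheng proved that a vector of Rademacher chaoses is asymptotically Gaussian if its covariances converge and the fourth cumulant and maximal influence of each component tend to zero. We give a short, self-contained proof at full strength. The main step is to evaluate the same polynomials on the complex torus. There, the identity $|fg|=|f\bar g|$ and Bessel's inequality replace the calculus of contractions. The proof also applies to arbitrary degenerate $U$-statistics, and so removes the mixed fourth moment hypothesis from the multivariate de Jong theorem of Döbler and Peccati.

## 1. Introduction

Let $X_1,X_2,\dots$ be independent $\{\pm1\}$-valued random variables, with arbitrary $\pi_k=\mathbb P(X_k=1)\in(0,1)$. Put $Y_k=(X_k-\mathbb EX_k)/\sqrt{\operatorname{Var}X_k}$. For a symmetric, square-summable kernel $h:\mathbb N^q\to\mathbb R$ that vanishes on diagonals, define
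$$
Q_q(h)=\sum_{i_1,\dots,i_q}h(i_1,\dots,i_q)\,Y_{i_1}\cdots Y_{i_q},
\qquad
\mathcal M(h)=\sup_k\sum_{i_1,\dots,i_{q-1}}h(i_1,\dots,i_{q-1},k)^2 .
$$

**Theorem 1** (Zheng [1, Theorem 1.1]). *Fix positive integers $d,q_1,\dots,q_d$ and a nonnegative definite symmetric $d\times d$ matrix $C$. Let $F_{j,n}=Q_{q_j}(h_{j,n})$. Suppose that for all $j,l$, as $n\to\infty$,*
$$
\mathbb E[F_{j,n}F_{l,n}]\to C_{jl},\qquad
\mathbb E[F_{j,n}^4]\to3C_{jj}^2,\qquad
\mathcal M(h_{j,n})\to0 .
$$
*Then $(F_{1,n},\dots,F_{d,n})$ converges in law to $\mathcal N(0,C)$.*

The orders may coincide, $C$ may be singular, and the $\pi_k$ may accumulate at $0$ or $1$.

### Previous results

The Gaussian prototypes are due to Nualart and Peccati [2] and to Peccati and Tudor [3]. The case $d=1$ goes back to de Jong [4]. Döbler and Krokowski [5] proved it with rates for general Rademacher chaos.

The simplest proof of the full Theorem 1 that I know of is Zheng's. It uses:

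1. a continuous-time family of exchangeable pairs, and Mehler's formula;
2. a multivariate Stein bound imported from [6];
3. a product lemma, proved with Stroock's formula and iterated discrete gradients;
4. two identities from [7] that expand symmetrised tensor products in contractions;
5. estimates of $\operatorname{Cov}(F^2,G^2)$, done separately for equal and unequal orders, the former through bounds on contractions.

Other multivariate results need an extra hypothesis. Those for homogeneous sums [8, 9, 10] give the conclusion under uniform moment bounds on the $Y_k$, which here means $\inf_k\pi_k(1-\pi_k)>0$. Döbler and Peccati [11, Theorem 1.7] treat all degenerate $U$-statistics, but they also assume
$$
\mathbb E[F_{j,n}^2F_{l,n}^2]\to C_{jj}C_{ll}+2C_{jl}^2
\qquad\text{whenever } j\ne l \text{ and } q_j=q_l. \tag{$*$}
$$
More recently, Döbler [12] extended the quantitative de Jong theorem to infinitely many variables, and Zheng [13] applied exchangeable pairs and the spectral method to Poisson limits.

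### What is new

The new argument is the proof of the Lemma in Section 3. It replaces items 4 and 5 by two applications of Bessel's inequality on the torus. It involves no contractions and makes no distinction between equal and unequal orders.

Items 1–3 are also unnecessary. After truncation, item 3 is a one-line observation, and items 1 and 2 give way to a direct computation with the characteristic function. Beyond elementary inequalities, the proof uses only martingale convergence in $L^4$ and Lévy's continuity theorem. It occupies Sections 2–4.

Section 5 shows that the same proof removes $(*)$ for all degenerate $U$-statistics. To my knowledge this result is new. We do not pursue rates of convergence.

### Borrowed ideas

The plan of showing that the intermediate chaos components of a product vanish comes from the spectral method [14, 15], as used in [1, 5, 11]. The truncation appears in [5]. Resampling one coordinate is Stein's exchangeable pair, and versions of the identities in Section 4 appear in [11, 16]. Nualart and Ortiz-Latorre [17] used a differential equation for the characteristic function on Wiener space. The identity $\|fg\|=\|f\bar g\|$ is familiar from additive combinatorics, and related lower bounds for products of polynomials appear in [18]. No result of these papers is assumed below.

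## 2. Set-up

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product. The products $Y_A=\prod_{k\in A}Y_k$, for finite $A\subset\mathbb N$, are orthonormal. A chaos $F=Q_p(h)$ has the form $\sum_{|A|=p}a_AY_A$, and
$$
\operatorname{Inf}(F):=\sup_k\sum_{A\ni k}a_A^2=p\cdot p!\,\mathcal M(h).
$$

**Truncation.** For large $n$, each $F_{j,n}$ lies in $L^4$, so $\mathbb E[F_{j,n}\mid X_1,\dots,X_m]\to F_{j,n}$ in $L^4$ as $m\to\infty$. This conditioning just deletes the terms with $A\not\subset\{1,\dots,m\}$. Choose $m=m_n$ so that all $d$ errors have $L^4$ norm at most $1/n$. The truncated vectors still satisfy the hypotheses, and it suffices to prove the conclusion for them.

We may therefore work with functions of $X=(X_1,\dots,X_m)$. We drop the index $n$ from now on. All limits are as $n\to\infty$.

**Products.** Let $F=\sum a_AY_A$ and $G=\sum b_BY_B$ be any two components of the vector, possibly the same, of orders $p$ and $q$. We set $a_A=0$ for $|A|\ne p$ and $b_B=0$ for $|B|\neq q$. Define $F\diamond G$ and $R(F,G)$ by
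$$
F\diamond G=\sum_{A\cap B=\emptyset}a_Ab_B\,Y_{A\cup B},
\qquad
FG=\mathbb E[FG]+F\diamond G+R(F,G). \tag{1}
$$

By counting dimensions, every function of $(X_k)_{k\in A\cup B}$ is a linear combination of the $Y_D$ with $D\subset A\cup B$. This applies to $Y_AY_B$, and $|A\cup B|<p+q$ when $A$ and $B$ overlap. Hence $R(F,G)$ involves only those $Y_D$ with $0<|D|<p+q$.

The three parts of $FG$ in (1) are therefore orthogonal. Their norms are bounded in $n$, since $\|FG\|^4\le\mathbb E[F^4]\,\mathbb E[G^4]$.

## 3. The remainder vanishes

**Lemma.** *For any two components $F$ and $G$, we have $\|R(F,G)\|\to0$.*

*Proof.* Overlapping pairs of sets have negligible total weight:
$$
\varepsilon:=\sum_{A\cap B\ne\emptyset}a_A^2b_B^2
\le\sum_Aa_A^2\sum_{k\in A}\sum_{B\ni k}b_B^2
\le p\,\|F\|^2\operatorname{Inf}(G)\to0. \tag{2}
$$

**Passing to the torus.** Let $z_1,\dots,z_m$ be independent and uniform on the unit circle. The monomials $z_1^{\nu_1}\cdots z_m^{\nu_m}$, $\nu\in\mathbb Z^m$, are orthonormal. Put
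$$
z^A=\prod_{k\in A}z_k,\qquad f=\sum a_Az^A,\qquad g=\sum b_Bz^B .
$$

The linear map $Y_A\mapsto z^A$ is an isometry. It sends $F\diamond G$ to $fg-e$, where $e=\sum_{A\cap B\ne\emptyset}a_Ab_Bz^Az^B$. Each monomial of $e$ arises from at most $2^{p+q}$ pairs $(A,B)$: the monomial determines $A\cup B$, and the choice of $A\subset A\cup B$ then determines $B$. By Cauchy–Schwarz, $\|e\|^2\le2^{p+q}\varepsilon\to0$.

The same holds for the pairs $(F,F)$ and $(G,G)$. Setting $w=f\bar g$ and using $|fg|=|w|$, we get
$$
\|F\diamond G\|^2=\|w\|^2+o(1),
\qquad
\langle F\diamond F,G\diamond G\rangle=\operatorname{Re}\mathbb E[w^2]+o(1). \tag{3}
$$
In particular, by (1),
$$
\mathbb E[F^2G^2]=\langle F,G\rangle^2+\|w\|^2+\|R(F,G)\|^2+o(1). \tag{4}
$$

If $c_{A,B}$ are real numbers that vanish unless $|A|+|B|=p+q$, Bessel's inequality gives
$$
\Big\|\sum_{A,B}c_{A,B}\,z^A\bar z^B\Big\|^2
\ge\Big(\sum_Ac_{A,A}\Big)^2+\sum_{A\cap B=\emptyset}c_{A,B}^2 . \tag{5}
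$$
Indeed, $z^A\bar z^B$ is constant exactly when $A=B$. Distinct disjoint pairs give distinct monomials in $p+q$ variables, while overlapping pairs give monomials in fewer variables.

**Squares.** Take $G=F$. Then (5) with $c_{A,B}=a_Aa_B$ gives $\|w\|^2\ge2\|F\|^4-\varepsilon$. By (4),
$$
\|R(F,F)\|^2\le\mathbb E[F^4]-3\|F\|^4+o(1)\to0 .
$$

**General products.** We now know that $R(F,F)$ and $R(G,G)$ tend to $0$. So (1) and (3) give a second expression for the left side of (4):
$$
\mathbb E[F^2G^2]=\langle F^2,G^2\rangle=\|F\|^2\|G\|^2+\operatorname{Re}\mathbb E[w^2]+o(1).
$$
Compare the two expressions, using $|w|^2-\operatorname{Re}(w^2)=\frac12|w-\bar w|^2$:
$$
\|R(F,G)\|^2=\|F\|^2\|G\|^2-\langle F,G\rangle^2-\tfrac12\|w-\bar w\|^2+o(1). \tag{6}
$$

Now $w-\bar w=\sum_{A,B}(a_Ab_B-a_Bb_A)\,z^A\bar z^B$. Apply (5), and then put the overlapping pairs back into the sum, at a cost of at most $2\varepsilon$:
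$$
\tfrac12\|w-\bar w\|^2
\ge\tfrac12\sum_{A,B}(a_Ab_B-a_Bb_A)^2-2\varepsilon
=\|F\|^2\|G\|^2-\langle F,G\rangle^2-2\varepsilon .
$$
By (6), $\|R(F,G)\|^2\le2\varepsilon+o(1)\to0$. $\qquad\blacksquare$

## 4. Proof of Theorem 1

Let $X^k$ be $X$ with its $k$-th coordinate replaced by an independent copy. For a function $U$ of $X$, put
$$
\delta_kU=U(X)-U(X^k),\qquad NU=\sum_k\mathbb E[\delta_kU\mid X].
$$
Since $(X,X^k)$ and $(X^k,X)$ have the same law,
$$
\sum_k\mathbb E[\delta_kU\,\delta_kV]=2\,\mathbb E[V\,NU]. \tag{7}
$$

We have $NY_A=|A|\,Y_A$, so $\|NR(F,G)\|\le(p+q)\|R(F,G)\|$. Thus (1) and the Lemma give
$$
NF=pF,\qquad N(FG)=(p+q)\big(FG-\mathbb E[FG]\big)+o(1)\quad\text{in }L^2. \tag{8}
$$

We draw two consequences from (8). First, $\delta_kF\,\delta_kG=F\,\delta_kG+G\,\delta_kF-\delta_k(FG)$, and $\mathbb E[FG]=0$ unless $p=q$. Hence
$$
\sum_k\mathbb E[\delta_kF\,\delta_kG\mid X]
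=F\,NG+G\,NF-N(FG)
=2p\,\mathbb E[FG]+o(1)\quad\text{in }L^2. \tag{9}
$$
Second, $(x-y)^4=4(x-y)(x^3-y^3)-3(x^2-y^2)^2$. Together with (7), this gives
$$
\sum_k\mathbb E[(\delta_kF)^4]
=8\,\mathbb E[F^3NF]-6\,\mathbb E[F^2N(F^2)]
=4p\big(3\|F\|^4-\mathbb E[F^4]\big)+o(1)\to0 . \tag{10}
$$

For $t\in\mathbb R^d$, let $S=\sum_lt_lF_l$ and $\varphi(t)=\mathbb E[e^{iS}]$. All error terms below are uniform for $t$ in bounded sets. By Taylor's formula,
$$
\big|\delta_k(e^{iS})-ie^{iS}\delta_kS\big|\le\tfrac12(\delta_kS)^2 .
$$
So (7), with $U=F_j$ and $V=e^{iS}$, yields
$$
2q_j\,\mathbb E[F_je^{iS}]
=i\sum_lt_l\,\mathbb E\Big[e^{iS}\sum_k\delta_kF_j\,\delta_kF_l\Big]+r, \tag{11}
$$
where, by Cauchy–Schwarz,
$$
|r|^2\le\tfrac14\Big(\sum_k\mathbb E[(\delta_kF_j)^2]\Big)\Big(\sum_k\mathbb E[(\delta_kS)^4]\Big).
$$
The first sum equals $2q_j\|F_j\|^2$ by (7). The second tends to $0$ by (10), since $(\delta_kS)^4\le d^3\sum_lt_l^4(\delta_kF_l)^4$. Hence $r\to0$.

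By (9), the right side of (11) is therefore $2iq_j(Ct)_j\,\varphi(t)+o(1)$. Since $\partial_j\varphi(t)=i\,\mathbb E[F_je^{iS}]$, we obtain
$$
\nabla\varphi(t)=-\varphi(t)\,Ct+o(1).
$$
The function $e^{t\cdot Ct/2}\varphi(t)$ equals $1$ at $t=0$, and its gradient tends to $0$ uniformly on bounded sets. So $\varphi(t)\to e^{-t\cdot Ct/2}$ for every $t$. Lévy's continuity theorem completes the proof. $\qquad\blacksquare$

## 5. Degenerate $U$-statistics

This section is not needed for Theorem 1.

Let $X_1,\dots,X_m$ be independent random elements of arbitrary measurable spaces, and let $\mathbb E_k$ denote integration over $X_k$. A *degenerate $U$-statistic of order $p$* is a sum $F=\sum_{|J|=p}F_J$, where $F_J$ is a square-integrable function of $(X_k)_{k\in J}$ and $\mathbb E_kF_J=0$ for every $k\in J$. Its maximal influence is
$$
\operatorname{Inf}(F)=\max_k\sum_{J\ni k}\|F_J\|^2=\max_k\|F-\mathbb E_kF\|^2 .
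$$

**Theorem 2.** *For each $n$, let $F_{1,n},\dots,F_{d,n}$ be degenerate $U$-statistics of fixed orders $q_1,\dots,q_d\ge1$ in a common finite family of independent random elements, which may depend on $n$. Suppose that for all $j,l$,*
$$
\mathbb E[F_{j,n}F_{l,n}]\to C_{jl},\qquad
\mathbb E[F_{j,n}^4]\to3C_{jj}^2,\qquad
\operatorname{Inf}(F_{j,n})\to0 .
$$
*Then $(F_{1,n},\dots,F_{d,n})$ converges in law to $\mathcal N(0,C)$.*

Thus $(*)$, which is hypothesis (iv) of [11, Theorem 1.7], can be dropped.

*Proof.* Linear combinations of indicators of product events are dense in $L^4$, and conditional expectation is a contraction on $L^4$. So for large $n$ there are finite $\sigma$-fields $\mathcal G_k\subset\sigma(X_k)$ such that conditioning on $\bigvee_k\mathcal G_k$ changes each $F_{j,n}$ by at most $1/n$ in $L^4$. By Fubini's theorem, this conditioning commutes with every $\mathbb E_k$. It therefore preserves degeneracy and order, and does not increase influences. Hence we may assume that each $X_k$ takes finitely many values.

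Choose a real orthonormal basis $\{1\}\cup\{Y_\alpha:\alpha\in I_k\}$ of the functions of $X_k$, with disjoint index sets $I_k$. Call $A\subset\bigcup_kI_k$ *admissible* if it meets each $I_k$ at most once, and put $s(A)=\{k:A\cap I_k\ne\emptyset\}$.

The products $Y_A=\prod_{\alpha\in A}Y_\alpha$ over admissible $A$ form an orthonormal basis of the functions of $X$, and $NY_A=|A|Y_A$. A degenerate $U$-statistic of order $p$ has the form $F=\sum_{|A|=p}a_AY_A$, and
$$
\operatorname{Inf}(F)=\max_k\sum_{A:\,k\in s(A)}a_A^2 .
$$

Now repeat the argument from (1) onwards, using admissible sets and one torus variable $z_\alpha$ for each index $\alpha$. In the ranges of summation, read $A\cap B$ as $s(A)\cap s(B)$. In (2), read $k\in A$ and $B\ni k$ as $k\in s(A)$ and $s(B)\ni k$. The steps that involve the sets remain valid, for the following reasons.

- If $s(A)\cap s(B)=\emptyset$, then $A\cup B$ is admissible, $Y_AY_B=Y_{A\cup B}$ and $z^Az^B=z^{A\cup B}$. Otherwise $Y_AY_B$ depends on fewer than $p+q$ of the $X_k$. So $R(F,G)$ again involves only those $Y_D$ with $0<|D|<p+q$.
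- The bound (2) holds because $|s(A)|=|A|=p$.
- A monomial $z^Az^B$ still arises from at most $2^{p+q}$ pairs, so (3) holds.
- The condition $s(A)\cap s(B)=\emptyset$ implies $A\cap B=\emptyset$. The new reading therefore only removes nonnegative terms from the right side of (5).

The rest of Sections 3 and 4 is unchanged. $\qquad\blacksquare$
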